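\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Destackification holds for wild stacks in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: Destackification, wild quotient singularities, root stacks.}

\begin{abstract}
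We prove that blowups and root constructions make the coarse space of a regular stacky surface regular, with no tameness assumption. Unlike in the tame case, this cannot always be done within Deligne--Mumford stacks.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cX$ be an irreducible regular algebraic stack, of finite type and with finite diagonal over an excellent ring, and let
\[
\pi\colon \cX\to \cX_{\cs}
\]
be its coarse space. The algebraic space $\cX_{\cs}$ is normal, but it is usually singular. A \emph{stacky blowup} of $\cX$ is either the blowup of a regular closed substack or a root stack along a regular divisor. Both operations preserve regularity. In this paper, a \emph{destackification} of $\cX$ is a composition $\cY\to\cX$ of stacky blowups such that $\cY_{\cs}$ is regular. The stack $\cX$ is \emph{tame} if its stabilizers are linearly reductive, and \emph{wild} otherwise. If $\cX_{\cs}$ has dimension two, we call $\cX$ a \emph{regular stacky surface}.

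Smooth tame stacks can always be destackified. This was proved by D.~Bergh for abelian stabilizers \cite{Be}, and by D.~Bergh and D.~Rydh in general \cite{BR} (see also \cite{ATW}). A.~Kresch showed that a tame Deligne--Mumford stack can be destackified without leaving the category of Deligne--Mumford stacks \cite{Kr}. These results give resolution of tame quotient singularities and, combined with de Jong's alterations, Gabber's theorem on alterations of degree prime to $\ell$ \cite{BR}.

These works leave open whether tameness is needed. Their algorithms rely on the local description of a smooth tame stack by a linear representation, and wild actions cannot be linearized in general. Wild quotient singularities of surfaces need not even be rational \cite{Ar,Lo}. There is a structure theory for certain wild stacky curves \cite{Ko}, but we know of no general destackification theorem for wild stacks in any dimension greater than one.

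The closest earlier results concern finite covers of surfaces. S.~Abhyankar showed that the two surfaces cannot always be resolved simultaneously \cite{Ab}, and Q.~Liu and D.~Lorenzini studied the same problem for models of curves \cite{LL}. In positive characteristic, O.~Piltant proved that, locally along a valuation, the base can be made regular and the cover toric, provided that the extension is defectless or has degree $p$ \cite{Pi}.

We settle the existence of destackifications in dimension two. We also show that Kresch's refinement fails for wild stacks in every dimension greater than one.

\begin{theorem*}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $\cX$ be a regular stacky surface with a simple normal crossings divisor $\cD$, possibly empty. Then $\cX$ has a destackification $\cY\to\cX$ which is an isomorphism outside $\cD\cup\pi^{-1}(\Sing\cX_{\cs})$. The inverse image of this set is a simple normal crossings divisor on $\cY$, and its image is a simple normal crossings divisor on $\cY_{\cs}$.
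\item Over any algebraically closed field of positive characteristic, and for any $d\geq2$, there is a smooth Deligne--Mumford stack $\cX$ of dimension $d$ having no destackification $\cY\to\cX$ with $\cY$ Deligne--Mumford.
\end{enumerate}
\end{theorem*}

Part (i) allows arbitrary finite stabilizers, such as $\Z/p^n$ or $\alpha_p$. It also allows imperfect residue fields and mixed characteristic. Its proof never examines the stabilizers. We start from a resolution of $\cX_{\cs}$, given by J.~Lipman's theorem \cite{Li}, and extract its exceptional curves on the stack one at a time. Ordinary blowups would create further curves, which may make the coarse space singular again. We avoid this by first taking a root that makes an arc transversal to the boundary, and then blowing up along the arc as in N\'eron's smoothening process \cite[Chapter~3]{BLR}. All the additional curves then come from blowing up nodes on the resolution.

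For part (ii) we exhibit a type of node that reappears after every blowup of the coarse space. This is an adaptation to wild covers of the argument in \cite{Ab}.

The destackification in (i) is not claimed to be functorial. In higher dimension we obtain it only outside codimension three, and the general existence problem remains open (see Section~\ref{sec:higher}).

\section{Stacky blowups and models of a surface}\label{sec:prelim}

We collect the standard facts that we need. For coarse spaces see \cite{KM,Ry}, and for stacky blowups see \cite{Ca,BR}.

The map $\pi\colon\cX\to\cX_{\cs}$ is a proper universal homeomorphism, and $\pi_*\mathcal O_{\cX}=\mathcal O_{\cX_{\cs}}$. Its formation commutes with flat base change. We use $\pi$ to identify the points, and the prime divisors, of $\cX$ and of $\cX_{\cs}$.

Let $\cX$ be a regular stacky surface with a simple normal crossings divisor $\cD$, called the \emph{boundary}. Thus the irreducible components of $\cD$ are regular and meet transversally. A \emph{node} is a point lying on two of them. The \emph{dual graph} has a vertex for each component and an edge for each node, so it has no loops. We use two operations, and each of them produces a new pair of the same kind.

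The first is the blowup of a point $y$ of codimension two. Its center is the reduced closed substack supported at $y$, which is the residual gerbe and is regular. The exceptional divisor $\cE$ is irreducible, and we add it to the boundary. A boundary component through $y$ pulls back to its strict transform plus $\cE$, and the strict transform meets $\cE$ in one point. Hence blowing up a node subdivides an edge of the dual graph, while blowing up any other point of the boundary attaches a leaf.

The second is the $n$-th root stack along a boundary component $\cE$. It changes neither the coarse space nor the dual graph. Let $R$ be a discrete valuation ring and let $\gamma\colon\Spec R\to\cX$ be a dominant morphism. For an effective divisor $A$ on $\cX$, we write $\gamma\cdot A$ for the length of $\gamma^*A$. If $\gamma\cdot\cE=n>0$, then $\gamma^*\cE$ is $n$ times the closed point. By the universal property of root stacks, $\gamma$ lifts to a morphism $\gamma'$ to the $n$-th root stack such that
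\begin{equation}\label{eq:root}
\gamma'\cdot\cE'=1,
\end{equation}
where $\cE'$ is the root of $\cE$.

\medskip

Now let $X=\cX_{\cs}$, let $D$ be the image of $\cD$, and assume that $X\setminus D$ is regular. A \emph{model} is a normal integral algebraic space $Y$ with a proper morphism $Y\to X$ that is an isomorphism over $X\setminus D$. Its boundary is the inverse image of $D$. We regard each prime divisor in the boundary as a valuation of the function field of $X$, and we denote the set of these valuations by $V(Y)$. If $\cY\to\cX$ is a composition of the two operations above, with centers in the boundary, then $\cY_{\cs}$ is a model. We put $V(\cY)=V(\cY_{\cs})$.

A model $Y$ is \emph{good} if it is regular and its boundary has simple normal crossings. In that case $\Gamma(Y)$ denotes its dual graph. A \emph{nodal modification} of $Y$ is a composition of blowups of nodes. We use the following results on excellent surfaces. See \cite{Li} and, for algebraic spaces, the chapters \emph{Resolution of Surfaces} and \emph{Resolution of Surfaces Revisited} of \cite{St}.
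\begin{enumerate}[(S1)]
\item Good models exist.
\item If $Y$ is a good model and $Y_1$ is any model, there is a composition $Z\to Y$ of blowups of boundary points such that $Z\dashrightarrow Y_1$ is a morphism. This morphism has connected fibers, because $Y_1$ is normal.
\item A proper birational morphism of regular surfaces is a composition of point blowups. It factors through the blowup of any point over which it is not an isomorphism.
\end{enumerate}

\section{Proof of the Theorem}

\subsection*{Existence of a destackification}

The normal surface $\cX_{\cs}$ has finitely many singular points. We blow up the corresponding points of $\cX$ and add the exceptional divisors to $\cD$. We may therefore assume that $X\setminus D$ is regular, as in Section~\ref{sec:prelim}. Fix a good model $Y$. Throughout this subsection, $\cY$ denotes a stack obtained from $\cX$ by blowing up boundary points and taking roots of boundary components.

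\begin{lemma}\label{lem:chain}
Let $\nu$ be a boundary divisor of some model, with $\nu\notin V(\cY)$. After taking suitable roots of the boundary components through the center of $\nu$, there is a finite sequence of point blowups, with exceptional divisors $\cE_1,\dots,\cE_m$, having the following properties.
\begin{enumerate}[\upshape(a)]
\item Each point blown up is the current center of $\nu$.
\item After the $i$-th blowup, the center of $\nu$ lies on $\cE_i$ and on no other boundary component.
\item The valuation of $\cE_m$ is $\nu$.
\end{enumerate}
In particular, each $\cE_i$ with $i<m$ contains at least two nodes of the resulting stack.
\end{lemma}

\begin{proof}
The morphism $\cY\to X$ is proper. By the valuative criterion, there are a discrete valuation ring $R$ dominating the valuation ring of $\nu$ and an $X$-morphism $\gamma\colon\Spec R\to\cY$. It sends the closed point to the center $y_0$ of $\nu$, which is a boundary point of codimension two. For each boundary component $\cE$ through $y_0$, take the root of order $\gamma\cdot\cE$. By \eqref{eq:root}, we may then assume that $\gamma\cdot\cE=1$ for each of these components.

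It follows that the ideal of $y_0$ generates the maximal ideal of $R$. Blow up $y_0$ and lift $\gamma$. Then $\gamma\cdot\cE_1=1$. The strict transform of each component through $y_0$ therefore has intersection number $1-1=0$ with $\gamma$. Thus the new center $y_1$ of $\nu$ lies on $\cE_1$ and on no other component. If $y_1$ is the generic point of $\cE_1$, then $\cE_1$ has valuation $\nu$ and we stop. Otherwise we blow up $y_1$, and the same argument applies because $\gamma\cdot\cE_1=1$. This gives (a) and (b).

We must show that the process stops. The center $x$ of $\nu$ on $X$ has codimension two, and $\nu$ is a curve over $x$ on some model. Hence there is a rational function $g$ with $\nu(g)=0$ whose residue is transcendental over the residue field $\kappa(x)$. Let $A_i$ and $B_i$ be the divisors of zeros and of poles of $g$ on the stack obtained after $i$ blowups.

Suppose that the center $y_i$ has codimension two, so that its residue field on the coarse space is algebraic over $\kappa(x)$. If $y_i\notin B_i$, then $g$ is regular near $y_i$ on the stack, and so also on the coarse space. Its residue at $\nu$ is then algebraic over $\kappa(x)$, which is false. Arguing in the same way with $1/g$, we get $y_i\in A_i\cap B_i$. If $\sigma$ is the blowup of $y_i$, then both $\sigma^*A_i$ and $\sigma^*B_i$ contain $\cE_{i+1}$. Hence $B_{i+1}\leq\sigma^*B_i-\cE_{i+1}$, and
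\[
0\leq\gamma\cdot B_{i+1}\leq\gamma\cdot B_i-1.
\]
This can happen only finitely many times, which proves (c).

Finally, $\cE_i$ meets an older component when it is created. For $i<m$, the point $y_i$ is not a node by (b), so blowing it up gives $\cE_i$ one more node.
\end{proof}

We say that $\cY$ is \emph{adapted} to $Y$ if $V(Y)\subseteq V(\cY)$ and every boundary component in $V(\cY)\setminus V(Y)$ contains at least two nodes.

An adapted stack exists. Indeed, start from $\cX$, for which $V(\cX)\subseteq V(Y)$, and apply Lemma~\ref{lem:chain} in turn to each element of $V(Y)$ that is still missing. Every new component is in $V(Y)$ or acquires two nodes, and neither of our operations decreases the number of nodes on a component.

\begin{lemma}\label{lem:adapted}
If $\cY$ is adapted to $Y$, there is a nodal modification $Y'\to Y$ with $V(\cY)\subseteq V(Y')$.
\end{lemma}

\begin{proof}
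By (S2), choose a composition of point blowups $Z\to Y$ with a morphism $\rho\colon Z\to\cY_{\cs}$. Applying (S3) repeatedly, factor it as $Z\to Y'\to Y$, where $Y'\to Y$ is a nodal modification and $Z\to Y'$ is an isomorphism near all nodes of $Y'$. Then $\Gamma(Z)$ is obtained from $\Gamma(Y')$ by attaching trees, each at a single vertex. Every element of $V(\cY)$ is a vertex of $\Gamma(Z)$.

Suppose that $V(\cY)\not\subseteq V(Y')$. Choose $E\in V(\cY)$ at maximal distance from $\Gamma(Y')$. Then $E\notin V(Y)$, so on $\cY$ it contains two distinct nodes $y_1,y_2$. Let $F_j\neq E$ be the other component through $y_j$.

The fiber $\rho^{-1}(y_j)$ is connected and meets the strict transforms of both $E$ and $F_j$. It is either a single point or a union of boundary components. It therefore gives a simple path in $\Gamma(Z)$ from $E$ to $F_j$ whose first edge is a node lying over $y_j$. The first edges of these two paths are different.

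Since $E$ lies in one of the attached trees, only one edge at $E$ leads towards $\Gamma(Y')$. So one of the paths enters the part of the tree beyond $E$, and it stays there. Its endpoint belongs to $V(\cY)$ and is farther from $\Gamma(Y')$ than $E$ is. This contradicts the choice of $E$.
\end{proof}

\begin{lemma}\label{lem:node}
Assume that $V(Y)\subseteq V(\cY)$, and let $Y'\to Y$ be a nodal modification. Then the center on $\cY$ of any $\nu\in V(Y')\setminus V(\cY)$ is a node.
\end{lemma}

\begin{proof}
By (S2), choose a composition of point blowups $Z\to Y'$ with a morphism $\rho\colon Z\to\cY_{\cs}$. The vertex $\nu$ arises by subdividing an edge of $\Gamma(Y)$. In $\Gamma(Z)$ this edge has become a simple path through $\nu$. Its two ends are distinct elements of $V(Y)$, so they are not contracted by $\rho$.

On this path, let $F_1$ and $F_2$ be the nearest vertices on either side of $\nu$ that are not contracted by $\rho$. The curves strictly between them form a connected set containing $\nu$, and $\rho$ maps this set to one point. That point is the center of $\nu$, and it lies on the two distinct boundary components $F_1$ and $F_2$.
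\end{proof}

Now take $\cY$ adapted to $Y$, and fix $Y'$ as in Lemma~\ref{lem:adapted}. Then
\begin{equation}\label{eq:between}
V(Y)\subseteq V(\cY)\subseteq V(Y').
\end{equation}
Let $\nu\in V(Y')\setminus V(\cY)$ and apply Lemma~\ref{lem:chain} to it. After the first blowup, the center of $\nu$ is not a node, by property (b). Lemma~\ref{lem:node}, applied to the stack reached at that moment, shows that $\nu$ is already a boundary divisor. Hence $m=1$, and we have added exactly $\nu$ to $V(\cY)$. The inclusions \eqref{eq:between} still hold, so we can repeat this until $V(\cY)=V(Y')$.

We claim that then $\cY_{\cs}\cong Y'$. Choose a good model $Z$ dominating both, and let $T$ be its image in $\cY_{\cs}\times_XY'$. The morphisms $Z\to\cY_{\cs}$ and $Z\to Y'$ contract the same curves. Hence neither projection of $T$ contracts a curve, and both projections are finite and birational. Their targets are normal, so they are isomorphisms.

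Thus $\cY_{\cs}$ is a good model. All centers were contained in the boundary, which has simple normal crossings at each step. This proves part (i).

\subsection*{The obstruction for Deligne--Mumford stacks}

Let $q\geq4$ be a power of a prime $p$, and let $k$ be any field containing $\F_q$. The additive group $G=\F_q$ acts by translations on the curve $C=\mathbb P^1_k\setminus\F_q$, with coordinate $w$. The quotient map is the finite flat morphism
\[
C\to\A^1_k,\qquad t=\frac1{w^q-w}.
\]
It is \'etale over $t\neq0$. There is one point over $t=0$. It has local parameter $z=1/w$, and
\begin{equation}\label{eq:cover}
(1-z^{q-1})\,t=z^q.
\end{equation}

Map $\A^2_k$ to $\A^1_k$ by $t=xy$. The surface $\A^2_k\times_{\A^1_k}C$ is integral, and it is smooth except for one singular point of type $A_{q-1}$. Let $W$ be its minimal resolution, obtained by repeatedly blowing up the singular point. The action of $G$ lifts to $W$, and we put
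\[
\cX_q=[W/G].
\]
This is a smooth Deligne--Mumford surface. Its coarse space is proper and birational over $\A^2_k$.

Let $Y\to\A^2_k$ be proper and birational, with $Y$ regular. We call a $k$-point of $Y$ \emph{persistent} if it has regular parameters $u,v$ such that $t=u^av^b$, where $a,b$ are coprime positive integers and $q$ divides none of $a$, $b$, $a+b$.

\begin{lemma}\label{lem:persistent}
Every such $Y$ has a persistent point.
\end{lemma}

\begin{proof}
The origin of $\A^2_k$ is persistent, with $(a,b)=(1,1)$. By (S3), it is enough to show that the blowup of a persistent point contains another one. The origins of its two charts have exponents $(a,a+b)$ and $(a+b,b)$. If neither is persistent, then $q$ divides both $2a+b$ and $a+2b$. It then divides $3a$ and $3b$, and hence it divides $3$. This is impossible since $q\geq4$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $Z$ be the normalization of $Y$ in $k(W)$. At a point of $Z$ over a persistent point, the divisor class group of the strictly henselian local ring has an element of order $p$.
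\end{lemma}

\begin{proof}
The surface $Z$ is the normalization of $Y\times_{\A^1_k}C$. Choose integers $\alpha,\beta$ with $\alpha a+\beta b=1$, and put
\[
\tilde u=u\,(1-z^{q-1})^\alpha,\qquad \tilde v=v\,(1-z^{q-1})^\beta.
\]
The functions $\tilde u,\tilde v,z$ are \'etale coordinates on $Y\times C$ at the point under consideration. In these coordinates \eqref{eq:cover} reads $\tilde u^a\tilde v^b=z^q$. So $Z$ is \'etale locally the normal toric surface, at its fixed point, given by the first quadrant in the lattice
\[
N=\{(i,j)\in\Z^2\mid ai+bj\equiv0\pmod q\}.
\]

Put $d_a=\gcd(a,q)$ and $d_b=\gcd(b,q)$. The lattice $N$ has index $q$ in $\Z^2$, and the primitive generators of the two rays are $(q/d_a,0)$ and $(0,q/d_b)$. They span a sublattice of index $r=q/(d_ad_b)$ in $N$. One of $d_a,d_b$ equals $1$ and the other is less than $q$. Hence $r$ is a power of $p$ greater than $1$.

It follows that the toric surface has an invariant Weil divisor which is not Cartier at the fixed point, while its $r$-th multiple is Cartier \cite[Chapter~4]{CLS}. Both properties are preserved on passing to the strict henselization. So a multiple of this divisor has order $p$ in the local class group.
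\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $\cY\to\cX_q$ be proper and an isomorphism over a dense open substack, where $\cY$ is an irreducible regular Deligne--Mumford stack. Assume that the kernels of the induced maps on stabilizers have order prime to $p$. Then $\cY_{\cs}$ is not regular.
\end{lemma}

\begin{proof}
Suppose that $Y=\cY_{\cs}$ is regular. The stack $\cZ=\cY\times_{\cX_q}W$ is finite and \'etale over $\cY$, so it is regular. Its coarse space $Z$ is normal, is finite over $Y$, and has function field $k(W)$. Thus $Z$ is the normalization of $Y$ in $k(W)$.

The stabilizers of $\cZ$ are the kernels in the statement. Hence each strictly henselian local ring of $Z$ has the form $R^H$, where $R$ is a regular local ring and $H$ is a finite group of order prime to $p$ \cite[Lemma~2.2.3]{AV}. We may assume that $H$ acts faithfully. The pullback to $R$ of a Weil divisor on $\Spec R^H$ is principal. Taking norms shows that the class group of $R^H$ is killed by $|H|$. This contradicts Lemmas~\ref{lem:persistent} and~\ref{lem:class}.
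\end{proof}

To finish, let $k$ be algebraically closed of characteristic $p$ and put $\cX=\cX_q\times\A^{d-2}_k$. Suppose that $\cY\to\cX$ is a destackification with $\cY$ Deligne--Mumford.

A root of order divisible by $p$ creates a non-reduced stabilizer at the generic points of a divisor. Later blowups are isomorphisms at those points, and later roots replace the stabilizer by an extension of it. So the stabilizer would still be non-reduced on $\cY$. Therefore all the roots in $\cY\to\cX$ have order prime to $p$, and so do the kernels of the maps on stabilizers.

Now pass to the generic fiber over $\A^{d-2}_k$. This preserves regularity and commutes with the formation of coarse spaces. We obtain a contradiction with Lemma~\ref{lem:obstruction} over the function field of $\A^{d-2}_k$. This proves part (ii).

\begin{remark}
The toric singularity in Lemma~\ref{lem:class} depends only on the pair $(a,b)$ modulo $q$, up to a common unit factor. So finitely many types occur along the infinite sequence of blowups in Lemma~\ref{lem:persistent}. For $q=4$, the point with exponents $(1,2)$ is reproduced by a single blowup, because $(3,2)\equiv-(1,2)\pmod4$.
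\end{remark}

\begin{remark}
For tame stacks, the theorem of \cite{BR} also says that $\cY$ is a gerbe over a root stack of $\cY_{\cs}$. This cannot be required in (i). For $\cX_q$, the generic stabilizer is trivial and a copy of $G$ occurs as the stabilizer along the strict transforms of the coordinate axes. No sequence of stacky blowups makes this stack tame.
\end{remark}

\section{Remarks on higher dimension}\label{sec:higher}

Since part (i) holds over any excellent ring, it has a consequence in every dimension. Let $\cX$ be an irreducible smooth stack of finite type over a perfect field, with finite diagonal, and assume that $X=\cX_{\cs}$ is a scheme. Then $\cX$ can be destackified over the complement of a closed subset of $X$ of codimension at least three.

Indeed, only finitely many points $\xi\in\Sing X$ have codimension two in $X$. Apply (i), with empty boundary, to each $\cX\times_X\Spec\mathcal O_{X,\xi}$. All centers lie over $\xi$, and we extend them successively by taking closures. Regular loci are open and all the spaces involved are proper over $X$. So the extended centers and the final coarse space are regular over a neighborhood of $\xi$. It remains to remove from $X$ a proper closed subset of each $\overline{\{\xi\}}$, including its intersections with the others, together with the components of $\Sing X$ of higher codimension.

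The full statement in higher dimension needs a different argument. Lemmas~\ref{lem:adapted} and~\ref{lem:node} use the dual graph of a surface, and our proof starts from a resolution of the coarse space. By de Jong's Galois alterations \cite[Corollary~5.15]{dJ}, destackification of all smooth quotient stacks by finite groups would give every variety over a perfect field a regular purely inseparable alteration.

Finally, Lemma~\ref{lem:obstruction} concerns modifications that add no wild stabilizers. We do not know whether every smooth Deligne--Mumford surface can be given a smooth coarse space, within smooth Deligne--Mumford stacks, if one also allows wild operations such as the Artin--Schreier root stacks of \cite{Ko}.

\begin{thebibliography}{ATW20}

\bibitem[Abh56]{Ab}
Shreeram Abhyankar.
\newblock Simultaneous resolution for algebraic surfaces.
\newblock {\em Amer. J. Math.}, 78:761--790, 1956.

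\bibitem[ATW20]{ATW}
Dan Abramovich, Michael Temkin, and Jaros{\l}aw W{\l}odarczyk.
\newblock Toroidal orbifolds, destackification, and Kummer blowings up.
\newblock {\em Algebra Number Theory}, 14, 2020. arXiv:1709.03206.

\bibitem[AV02]{AV}
Dan Abramovich and Angelo Vistoli.
\newblock Compactifying the space of stable maps.
\newblock {\em J. Amer. Math. Soc.}, 15:27--75, 2002.

\bibitem[Art75]{Ar}
Michael Artin.
\newblock Wildly ramified $\Z/2$ actions in dimension two.
\newblock {\em Proc. Amer. Math. Soc.}, 52:60--64, 1975.

\bibitem[Ber17]{Be}
Daniel Bergh.
\newblock Functorial destackification of tame stacks with abelian stabilisers.
\newblock {\em Compos. Math.}, 153, 2017. arXiv:1409.5713.

\bibitem[BR19]{BR}
Daniel Bergh and David Rydh.
\newblock Functorial destackification and weak factorization of orbifolds.
\newblock arXiv:1905.00872, 2019.

\bibitem[BLR90]{BLR}
Siegfried Bosch, Werner L\"utkebohmert, and Michel Raynaud.
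\newblock {\em N\'eron models}.
\newblock Springer, 1990.

\bibitem[Cad07]{Ca}
Charles Cadman.
\newblock Using stacks to impose tangency conditions on curves.
\newblock {\em Amer. J. Math.}, 129:405--427, 2007.

\bibitem[CLS11]{CLS}
David~A. Cox, John~B. Little, and Henry~K. Schenck.
\newblock {\em Toric varieties}.
\newblock American Mathematical Society, 2011.

\bibitem[dJ97]{dJ}
A.~Johan de Jong.
\newblock Families of curves and alterations.
\newblock {\em Ann. Inst. Fourier}, 47:599--621, 1997.

\bibitem[KM97]{KM}
Se\'an Keel and Shigefumi Mori.
\newblock Quotients by groupoids.
\newblock {\em Ann. of Math. (2)}, 145:193--213, 1997.

\bibitem[Kob21]{Ko}
Andrew Kobin.
\newblock Artin--Schreier root stacks.
\newblock {\em J. Algebra}, 586, 2021. arXiv:1910.03146.

\bibitem[Kre18]{Kr}
Andrew Kresch.
\newblock Destackification with restricted root operations.
\newblock {\em Eur. J. Math.}, 4, 2018.

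\bibitem[Lip78]{Li}
Joseph Lipman.
\newblock Desingularization of two-dimensional schemes.
\newblock {\em Ann. of Math. (2)}, 107:151--207, 1978.

\bibitem[LL99]{LL}
Qing Liu and Dino Lorenzini.
\newblock Models of curves and finite covers.
\newblock {\em Compositio Math.}, 118:61--102, 1999.

\bibitem[Lor13]{Lo}
Dino Lorenzini.
\newblock Wild quotient singularities of surfaces.
\newblock {\em Math. Z.}, 275:211--232, 2013.

\bibitem[Pil03]{Pi}
Olivier Piltant.
\newblock On the Jung method in positive characteristic.
\newblock {\em Ann. Inst. Fourier}, 53:1237--1258, 2003.

\bibitem[Ryd13]{Ry}
David Rydh.
\newblock Existence and properties of geometric quotients.
\newblock {\em J. Algebraic Geom.}, 22:629--669, 2013.

\bibitem[Sta]{St}
The Stacks Project Authors.
\newblock {\em The Stacks Project}.
\newblock \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
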